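\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\aA}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\FK}{\mathfrak P}
\newcommand{\pP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\bI}{{\boldsymbol I}}
\newcommand{\es}{\varepsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
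\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicative ergodicity and large deviations for kick-forced systems with an arbitrary initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a dissipative system in a Hilbert space driven by bounded non-degenerate kicks. For every Lipschitz potential and every initial state, we find the asymptotics of the Feynman--Kac semigroup up to an exponentially small error, and we prove the level-2 and level-3 large deviations principles. The dynamics is not assumed to be a subcontraction, the potential need not be small, and the initial state may lie outside the support of the stationary measure. The answers are expressed through a partially ordered family of communicating classes. They give a necessary and sufficient condition for the multiplicative ergodic theorem of Martirosyan and Nersesyan, and the exact threshold for the oscillation of the potential. That theorem turns out to be false without its subcontraction hypothesis, already for the complex Ginzburg--Landau equation and for centrally symmetric 2D Navier--Stokes flows. The general results are derived from a single estimate for the transition kernel in the Kantorovich metric.
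\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the Markov chain
\begin{equation}\label{0.1}
u_k=S(u_{k-1})+\eta_k,\qquad k\ge1,
\end{equation}
in a real separable Hilbert space $H$. The map $S$ is dissipative and smoothing, and the $\eta_k$ are bounded non-degenerate i.i.d.\ kicks; the precise hypotheses are Conditions (A)--(D) of Section~\ref{S1}. The main examples are the kick-forced 2D Navier--Stokes (NS) and complex Ginzburg--Landau (CGL) equations. The chain has a unique stationary measure, which is exponentially mixing~\cite{KS}. Its support is the compact set $\aA$ of states attainable from zero. Because the kicks are bounded, the chain is irreducible on $\aA$ but not on $H$.

Large deviations for \eqref{0.1} are governed by the Feynman--Kac semigroup
$$
\FK_k^Vf(u)=\E_u\Bigl\{f(u_k)\exp\sum_{n=1}^kV(u_n)\Bigr\}.
$$
A \emph{multiplicative ergodic theorem} (MET) for the potential $V$ asserts that
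\begin{equation}\label{0.2}
\lambda_V^{-k}\,\FK_k^Vf(u)\to h_V(u)\lag f,\mu_V\rag\qquad\text{as }k\to\infty,
\end{equation}
where $\lambda_V>0$, $h_V$ is a positive function, and $\mu_V$ is a probability measure.

Jak\v si\'c, Nersesyan, Pillet and Shirikyan~\cite{JNPS} proved \eqref{0.2} and the large deviations principle (LDP) for initial states in $\aA$. Martirosyan and Nersesyan~\cite{MN} obtained an exponential rate and extended \eqref{0.2} to all $u\in H$ in two cases. In the first, the oscillation of $V$ is small. In the second, their Condition~(E) holds: on an absorbing set, $S$ does not increase distances in some translation invariant metric with a weaker topology. They checked (E) for the Burgers equation, and for the NS and CGL equations with large viscosity. Without (E), they obtained only a local LDP. More recently, a local LDP was proved for wave equations in~\cite{CLXZ}, and Chen and Xiang~\cite{CX} proved the full LDP for several equations with degenerate noise, again for initial states in $\aA$. Section~4 of~\cite{CX} lists the case of other initial states as open, even for parabolic equations with non-degenerate noise.

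\smallskip
We settle both the MET and the LDP under (A)--(D) alone. Besides $\aA$, the system may have \emph{transient classes}: sets on which it is approximately controllable and near which it can stay at a finite exponential cost per unit time. Theorem~\ref{T1} gives the asymptotics of $\FK_k^Vf(u)$ for all $V$ and $u$. The growth rate is the largest of the rates of the classes accessible from $u$, and a polynomial factor appears when several of them tie. Theorem~\ref{T2} determines exactly when \eqref{0.2} holds. Theorem~\ref{T3} is the LDP for every initial law with bounded support, with an explicit rate function that need not be convex. Finally, Theorems~\ref{TCGL} and~\ref{TNS} exhibit transient classes for the CGL equation, in the setting of~\cite{MN}, and for centrally symmetric NS flows on a torus, at every viscosity. So (E) cannot simply be dropped from Theorem~1.3 of~\cite{MN}.

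The form of the answers is familiar from simpler chains. Our classes are control sets in the sense of~\cite{CK}. For discrete reducible chains, the rate function is known to equal the Donsker--Varadhan entropy on a set of admissible measures \cite{Di,JW,Da1}. Daures~\cite{Da2} proved a weak LDP of this type for chains on $\R^d$ with transition densities, leaving the identification of the rate function open. The degree of the polynomial factor is given by an analogue of Rothblum's index theorem~\cite{Ro}; see \cite{DLZ} for operators on $L^p$ and \cite{CV} for quasi-stationary distributions. These results do not apply to \eqref{0.1}, whose transition probabilities may be mutually singular and whose classes have empty interior.

\smallskip
The proofs use one property, which we call \emph{flatness}: for the metric $d(u,v)=\|u-v\|^{1/2}$, the Kantorovich distance between the transition probabilities from $u$ and $v$ is $o(d(u,v))$. It is a one-step relative of the refined uniform Feller property of~\cite{MN}, and it has three consequences. First, the Feynman--Kac operator is compact on H\"older functions. Second, a stationary process of finite entropy can be shadowed from nearby points. This forces its ergodic components to live on classes and gives the lower bound in the LDP. Third, after a long stay near an invariant set, it is superexponentially unlikely to move away. This gives the upper bound and locates the spectrum.

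Two questions are not answered here. We do not decide whether transient classes occur for the NS system with the no-slip condition, although Theorems \ref{T1}--\ref{T3} apply to it at every viscosity. We also do not treat the dispersive and degenerately forced equations of~\cite{CX}, for which the squeezing rate is fixed. Remark~\ref{Rsharp} shows that a fixed rate alone does not imply an LDP.

\smallskip
Section~\ref{S1} contains the statements. In Section~\ref{S2} we study flat kernels on a compact space, and in Section~\ref{S3} we deduce the main results. Section~\ref{S4} treats the pressure function and the PDE examples.

\subsection*{Notation}
For a metric space $X$, we write $\PP(X)$ for the Borel probability measures with the weak topology, and $\lag f,\sigma\rag=\int f\,d\sigma$. The space $L_b(X)$ of bounded Lipschitz functions has the norm $\|f\|_L=\|f\|_\infty+\Lip f$. We put $\Osc V=\sup V-\inf V$. The closed ball in $H$ of radius $R$ centred at zero is $B_R$, and $\Ent(\cdot\,|\,\cdot)$ is the relative entropy.

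\section{Main results}\label{S1}

Let $\KK$ be the support of the law of $\eta_1$. For $B\subset H$, put $\aA(0,B)=B$ and $\aA(k,B)=S(\aA(k-1,B))+\KK$. Let $\aA(B)$ be the closure of $\bigcup_{k\ge1}\aA(k,B)$, and write $\aA(u)=\aA(\{u\})$ and $\aA=\aA(0)$. We assume the following hypotheses, taken from \cite{JNPS,MN}.

\medskip\noindent
{\bf (A)} {\sl $S$ is Lipschitz on bounded sets. Given $R>r>0$, there are $a<1$ and $n_0$ such that $\|S^n(u)\|\le\max(a\|u\|,r)$ for $u\in B_R$ and $n\ge n_0$.}

\smallskip\noindent
{\bf (B)} {\sl For some $\rho>0$ and every $R$, we have $\aA(k,B_R)\subset B_\rho$ for all large $k$.}

\smallskip\noindent
{\bf (C)} {\sl For some orthonormal basis $\{e_j\}$, the orthogonal projections $\mathsf P_N$ onto the span of $e_1,\dots,e_N$ satisfy
$$
\|(1-\mathsf P_N)(S(u)-S(v))\|\le\gamma_N(R)\|u-v\|,\qquad u,v\in B_R,
$$
where $\gamma_N(R)\to0$ as $N\to\infty$ for each $R$.}

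\smallskip\noindent
{\bf (D)} {\sl $\eta_k=\sum_jb_j\xi_{jk}e_j$, where $b_j>0$ and $\sum b_j^2<\infty$. The $\xi_{jk}$ are independent, and $\xi_{jk}$ has a $C^1$ density $p_j$ supported in $[-1,1]$, with $p_j(0)>0$.}

\medskip
Call a point $u$ \emph{regular} if $u\in\aA(v)$ for all $v$ in a neighbourhood of $u$. Two regular points $u,v$ are equivalent if $u\in\aA(v)$ and $v\in\aA(u)$, and a \emph{class} is an equivalence class. A class $D$ is \emph{accessible} from $u$ if $D\subset\aA(u)$, and $U_D$ is the set of such $u$. Accessibility is a partial order on the classes. A totally ordered family of classes is a \emph{chain}. These notions depend only on $S$ and $\KK$.

By (A) and (D), we have $0\in\aA(u)$ for every $u$. Hence $\aA$ is a class and $U_\aA=H$. All other classes are called \emph{transient}.

Let $P(u,\cdot)$ be the transition kernel and $P$ the Markov operator. The Donsker--Varadhan entropy of $\sigma\in\PP(H)$ and the \emph{pressure of a class} $D$ are
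$$
I(\sigma)=\sup_{g\in C_b(H)}\lag g-\log Pe^g,\sigma\rag,\qquad
Q_D(V)=\sup_{\sigma(D)=1}\bigl(\lag V,\sigma\rag-I(\sigma)\bigr).
$$
We shall see that each $Q_D(V)$ is finite and that only finitely many of them exceed any given number. We may therefore define
$$
Q(V,u)=\max\{Q_D(V):u\in U_D\}.
$$
Let $\iota(V,u)\ge1$ be the largest size of a chain of classes that are accessible from $u$ and attain this maximum.

\begin{theorem}\label{T1}
Assume {\rm(A)--(D)} and let $V\in L_b(H)$. There are an integer $p\ge1$ and a number $\gamma>0$ such that, for $R>0$, $u\in B_R$, $f\in L_b(H)$ and $k\ge1$,
\begin{equation}\label{1.1}
\Bigl|e^{-kQ(V,u)}\FK_k^Vf(u)-\sum_{j=0}^{\iota(V,u)-1}k^j\ell^u_{j,k}(f)\Bigr|\le C(V,R)\,e^{-\gamma k}\|f\|_L.
\end{equation}
Here the $\ell^u_{j,k}$ are bounded linear functionals that are $p$-periodic in $k$. For every $k$, the leading one, with $j=\iota(V,u)-1$, is a non-zero finite positive measure.
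\end{theorem}

As in~\cite{MN}, we say that \eqref{0.1} is \emph{multiplicatively ergodic on $H$ with potential $V$} if the following holds. There are $\lambda_V>0$, a positive $h_V\in C(H)$ and $\mu_V\in\PP(H)$ with support $\aA$ such that $\FK_1^Vh_V=\lambda_Vh_V$ and $\FK_1^{V*}\mu_V=\lambda_V\mu_V$. Moreover, for some $\gamma>0$ the error in \eqref{0.2} is at most $C(V,R)e^{-\gamma k}\|f\|_L$ on every ball $B_R$. Put
$$
\delta_*=\inf\{-Q_D(0):D\text{ is transient}\},\qquad\inf\varnothing=+\infty.
$$

\begin{theorem}\label{T2}
Assume {\rm(A)--(D)}.
\begin{description}
\item[Criterion.] The system is multiplicatively ergodic on $H$ with potential $V\in L_b(H)$ if and only if $Q_D(V)<Q_\aA(V)$ for every transient class $D$. If this inequality fails for some $D$, then $\FK_k^V\one(u)/\FK_k^V\one(0)\to\infty$ for $u\in D$.
\item[Threshold.] We have $\delta_*>0$, and the criterion is met whenever $\Osc V<\delta_*$. For every $\delta>\delta_*$, it fails for some $V$ with $\Osc V\le\delta$.
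\end{description}
In particular, the system is multiplicatively ergodic on $H$ with every potential if and only if it has no transient class.
\end{theorem}

Thus the role of (E) in~\cite{MN} is to exclude transient classes. The next result needs no such restriction. Consider the occupation measures
$$
\zeta_k=\frac1k\sum_{n=0}^{k-1}\delta_{u_n}\in\PP(H),\qquad
\bz_k=\frac1k\sum_{n=0}^{k-1}\delta_{(u_n,u_{n+1},\dots)}\in\PP(H^{\Z_+}).
$$
For a shift-invariant $\bs\in\PP(H^{\Z_+})$, extended to two-sided sequences, set
$$
\bI(\bs)=\int\Ent\bigl(\bs(u_1\in\cdot\,|\,u_0,u_{-1},\dots)\,\big|\,P(u_0,\cdot)\bigr)\,d\bs,
$$
and set $\bI=+\infty$ on the other measures. Given an initial law $\vartheta$, call $\sigma\in\PP(H)$ \emph{admissible} if it is carried by the union of a chain of classes $D$ with $\vartheta(U_D)>0$. Call a shift-invariant $\bs$ admissible if its one-dimensional marginal is.

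\begin{theorem}\label{T3}
Assume {\rm(A)--(D)} and let $\vartheta\in\PP(H)$ have bounded support. Let $I_\vartheta$ equal $I$ on admissible measures and $+\infty$ elsewhere. Then $I_\vartheta$ has compact level sets, and for every Borel set $\Gamma\subset\PP(H)$, with interior $\dot\Gamma$ and closure $\overline\Gamma$,
$$
-\inf_{\dot\Gamma}I_\vartheta\le\liminf_{k\to\infty}\frac1k\log\pP_\vartheta\{\zeta_k\in\Gamma\}
\le\limsup_{k\to\infty}\frac1k\log\pP_\vartheta\{\zeta_k\in\Gamma\}\le-\inf_{\overline\Gamma}I_\vartheta.
$$
The same holds for $\bz_k$, with $\bI$ in place of $I$. The function $I_\vartheta$ is convex if and only if the classes with $\vartheta(U_D)>0$ form a chain.
\end{theorem}

All three theorems will be deduced from the abstract results of the next section.

\section{Flat Markov kernels}\label{S2}

Let $(X,d)$ be a compact metric space, and let $W(\mu,\mu')$ be the minimum of $\E\,d(x,x')$ over all couplings of $\mu,\mu'\in\PP(X)$. We call a Markov kernel $P$ on $X$ \emph{flat} if for every $a>0$ there is $\delta_a>0$ such that
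\begin{equation}\label{2.1}
W\bigl(P(u,\cdot),P(v,\cdot)\bigr)\le e^{-a}d(u,v)\qquad\text{whenever }d(u,v)\le\delta_a.
\end{equation}
Then $W(P(u,\cdot),P(v,\cdot))\le C_0d(u,v)$ for all $u,v$ and some $C_0\ge1$. In particular, $P$ is Feller.

Let $\aA(u)$ be the closure of $\bigcup_{k\ge1}\supp P_k(u,\cdot)$, where $P_k$ is the $k$-step kernel. Classes, entropies, pressures and admissible measures are defined as in Section~\ref{S1}. An \emph{invariant set} is a closed set $F$ with $P(u,F)=1$ for $u\in F$.

The following remarks use only the Feller property. Each $\aA(u)$ is invariant, and an invariant set either contains a given class $D$ or is disjoint from it. Choose an open set $O\subset U_D$ that meets $D$. Then $U_D=\{u:\aA(u)\cap O\ne\varnothing\}$, so $U_D$ is open and its complement is invariant. Since $O$ can be taken from a countable base and $U_D$ determines $D$, there are at most countably many classes. Finally, $\aA(D):=\aA(u)$ does not depend on $u\in D$, and $D=\aA(D)\cap U_D$. Hence $\aA(D)\setminus D$ is invariant.

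\begin{theorem}\label{TA}
Let $P$ be flat.
\begin{description}
\item[(i)] For every $\vartheta\in\PP(X)$, the measures $\zeta_k$ and $\bz_k$ satisfy the LDP with the good rate functions described in Theorem~\ref{T3}.
\item[(ii)] Let $V\in L_b(X)$. Each $Q_D(V)$ is finite, and only finitely many of them exceed any given number. For $\vartheta\in\PP(X)$, let $Q$ be the maximum of $Q_D(V)$ over the classes with $\vartheta(U_D)>0$, and let $\iota$ be the largest size of a chain of such classes attaining it. There are $p,\gamma,C$ independent of $\vartheta$ such that
$$
\Bigl|e^{-kQ}\lag\FK_k^Vf,\vartheta\rag-\sum_{j=0}^{\iota-1}k^j\ell_{j,k}(f)\Bigr|\le Ce^{-\gamma k}\|f\|_L,\qquad f\in L_b(X).
$$
The linear functionals $\ell_{j,k}$ have norm at most $C$ and are $p$-periodic in $k$, and each $\ell_{\iota-1,k}$ is a non-zero finite positive measure.
\end{description}
\end{theorem}

\begin{remark}\label{Rsharp}
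Suppose that there are couplings with
\begin{equation}\label{2.2}
\pP\{d(u_1,v_1)>q\,d(u,v)\}\le C_q\,d(u,v).
\end{equation}
If this holds for every $q>0$, then $P$ is flat for the metric $d^{1/2}$. A single $q<1$ suffices for the LDP in the irreducible setting of~\cite{CX}, but not in general.

Take $X=\{0,2,3\}\cup\{2^{-j}:j\ge0\}$. At each step the chain jumps to $3$ with probability $1/2$. Otherwise it stays put if it is at $0$, $2$ or $3$, and it moves from $2^{-j}$ to $2^{-j-1}$, with one exception: if $j$ is a power of $4$, it moves to $2$ instead with conditional probability $2^{-j}$. This chain is exponentially mixing and satisfies \eqref{2.2} with $q=1/2$. Start it at $1$. For $k=2\cdot4^n$, every neighbourhood of $\frac12(\delta_0+\delta_2)$ contains $\zeta_k$ with probability at least $c^k$ when $n$ is large. For $k=4^n$ and large $n$, a small fixed neighbourhood has probability zero. Hence no LDP holds.
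\end{remark}

We use three classical facts, valid for every Feller kernel on a compact metric space, irreducible or not; see \cite{DV1,DV4} and \cite[Chapters IV, V]{DS}.
\begin{description}
\item[(I1)] $\bI$ is lower semicontinuous. If $\bs=\int\bs'\,\pi(d\bs')$ is the ergodic decomposition, then $\bI(\bs)=\int\bI(\bs')\,\pi(d\bs')$.
\item[(I2)] $I(\sigma)$ is the minimum of $\bI(\bs)$ over the measures $\bs$ with marginal $\sigma$.
\item[(I3)] For closed $\Gamma$, we have $\limsup_kk^{-1}\log\sup_u\pP_u\{\bz_k\in\Gamma\}\le-\inf_\Gamma\bI$. The same holds for $\zeta_k$ and $I$.
\end{description}
The proof of Theorem~\ref{TA} occupies the next four subsections.

\subsection{Measures of finite entropy}

Let $\bs$ be ergodic, with marginal $\sigma$ and $\bI(\bs)<\infty$. Given a past $\omega=(\dots,u_{-1},u_0)$, the conditional law of $u_1$ has a density $g(\omega,\cdot)$ with respect to $P(u_0,\cdot)$. We choose $g(\omega,\cdot)$ to be a probability density for every $\omega$. Then
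$$
\int\log g\,d\bs=\bI(\bs),\qquad\int\log^+g\,d\bs\le\bI(\bs)+1.
$$
On the first $k$ steps, the conditional law $\bs^\omega$ of the future has the density
$$
G_k=\prod_{n=1}^kg\bigl((\dots,u_{n-1}),u_n\bigr)
$$
with respect to $\pP_{u_0}$. By the maximal ergodic theorem, the event $E_L=\{G_k\le e^{Lk}\text{ for all }k\ge1\}$ satisfies $\bs(E_L)\ge1-(\bI(\bs)+1)/L$.

Call a past $\omega$ \emph{$L$-good} if $u_0\in\supp\sigma$, if $\bs^\omega(E_L)\ge3/4$, and if $\bs^\omega$-almost surely
\begin{equation}\label{2.3}
k^{-1}\log G_k\to\bI(\bs),\qquad\bz_k\to\bs.
\end{equation}
By the ergodic theorem and the bound on $\bs(E_L)$, almost every past is $L$-good for some $L$. If $L\ge8(\bI(\bs)+1)$, the $L$-good pasts have positive measure.

Choose optimal couplings of $P(u,\cdot)$ and $P(v,\cdot)$ depending measurably on $(u,v)$, see \cite[Corollary 5.22]{Vi}. They define a Markov chain $(u_k,v_k)$. Fix a past $\omega$ ending at $x$, and let $\hat\pP$ be the law of this chain started at $(x,v)$. The sequence $G_k$ is a $\hat\pP$-martingale of mean one. Let $\hat\bs$ be the law whose density with respect to $\hat\pP$ on the first $k$ steps is $G_k$. Under $\hat\bs$, the sequence $(u_k)$ has the law $\bs^\omega$.

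\begin{lemma}\label{Lshadow}
For each $L>0$ there is $r_L>0$, depending only on $L$ and $P$, such that if $\omega$ is $L$-good and $d(x,v)<r_L$, then
$$
\hat\bs\{d(u_k,v_k)\le e^{-k}\text{ for all }k\ge0\}\ge1/2.
$$
\end{lemma}

\begin{proof}
Put $a=L+2$, $\delta=\min(\delta_a,1)$, $r_L=\delta/4$ and $d_k=d(u_k,v_k)$. Let $\tau\ge1$ be the first $k$ with $d_k>\delta e^{-k}$. By \eqref{2.1} and induction, $\hat\E(d_k\one_{\{\tau\ge k\}})\le e^{-ak}d_0$. Hence
$$
\hat\bs(E_L\cap\{\tau=k\})\le e^{Lk}\,\hat\pP\{\tau=k\}\le\delta^{-1}e^{(L+1-a)k}d_0\le e^{-k}/4.
$$
Summing over $k$ gives $\hat\bs\{\tau=\infty\}\ge3/4-1/4$.
\end{proof}

\begin{proposition}\label{Pclass}
{\rm(a)} The marginal of an ergodic measure of finite entropy is carried by one class $D$. Moreover, if $x$ is the endpoint of an $L$-good past, then $x\in D$, and $U_D$ contains the open ball of radius $r_L$ about $x$.

{\rm(b)} For each $M$, only finitely many classes carry a measure $\sigma$ with $I(\sigma)\le M$.

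{\rm(c)} If $I(\sigma)<\infty$, then $\sum_D\sigma(D)=1$, and for every $V\in L_b(X)$,
$$
\lag V,\sigma\rag-I(\sigma)\le\sum_{D:\,\sigma(D)>0}\sigma(D)Q_D(V).
$$
\end{proposition}

\begin{proof}
(a) Let $d(x,v)<r_L$. By absolute continuity, $v_k\in\aA(v)$ for all $k\ge1$, $\hat\bs$-almost surely. By \eqref{2.3} and Lemma~\ref{Lshadow}, with positive probability every point of $\supp\sigma$ is a limit point of $(v_k)$. Thus $\supp\sigma\subset\aA(v)$. Since $x\in\supp\sigma$, the point $x$ is regular, and the endpoints of any two good pasts are equivalent.

(b) By (I1) and (I2), such a class $D$ carries the marginal of an ergodic measure with $\bI\le M$. Take $L=8(M+1)$. By (a), there is $x_D\in D$ such that the ball of radius $r_L$ about $x_D$ lies in $U_D$. If $d(x_D,x_{D'})<r_L$, then each of $D,D'$ is accessible from the other, so $D=D'$. It remains to use the compactness of $X$.

(c) Take $\bs$ with marginal $\sigma$ and $\bI(\bs)=I(\sigma)$. By (I1) and (a), almost every ergodic component $\bs'$ has its marginal $\sigma'$ on some class $D$. By (I2), it satisfies $\lag V,\sigma'\rag-\bI(\bs')\le Q_D(V)$. Integrate over $\bs'$.
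\end{proof}

\subsection{Large deviations}

The following estimate replaces irreducibility in the upper bound.

\begin{lemma}\label{Lsticky}
Let $F\ne\varnothing$ be invariant, $\varrho=d(\cdot,F)$ and $0<\delta\le\delta_a$. Let $N_k$ be the number of $n\in\{0,\dots,k-1\}$ with $\varrho(u_n)<\delta$. Then
$$
\E_u\bigl(\varrho(u_k)\,e^{aN_k}\bigr)\le C_0^k\diam X,\qquad u\in X,\quad k\ge0.
$$
\end{lemma}

\begin{proof}
The function $P\varrho$ vanishes on $F$. Comparing $u$ with a nearest point of $F$, we get $P\varrho\le C_0\varrho$ everywhere and $P\varrho\le e^{-a}\varrho$ on $\{\varrho<\delta\}$. Hence $C_0^{-k}e^{aN_k}\varrho(u_k)$ is a supermartingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}\,{\rm(i)}]
By (I2) and the contraction principle, it suffices to treat $\bz_k$. The space $\PP(X^{\Z_+})$ is compact, so it is enough to prove matching bounds for small neighbourhoods of each $\bs$. They also imply that the rate function is lower semicontinuous \cite[Theorem 4.1.11]{DZ}.

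\smallskip
{\it Step 1: Upper bound.} In view of (I1) and (I3), we need only consider a non-admissible $\bs$ of finite entropy. By Proposition~\ref{Pclass}(c), its marginal $\sigma$ charges either a class $D$ with $\vartheta(U_D)=0$ or two incomparable classes $D,D'$. In the first case the trajectory never enters $U_D$, so the open condition $\zeta_k(U_D)>0$ has probability zero.

In the second case, let $\varrho$ and $\varrho'$ be the distances to $\aA(D)$ and $\aA(D')$. On $D$ we have $\varrho=0<\varrho'$, and on $D'$ we have $\varrho'=0<\varrho$. Hence there are $r,\es>0$ such that, for every $a$ and $\delta=\min(\delta_a,r)$, the disjoint open sets
$$
O=\{\varrho<\delta,\ \varrho'>r\},\qquad O'=\{\varrho'<\delta,\ \varrho>r\}
$$
both have $\sigma$-measure greater than $\es$. The inequalities $\zeta_k(O)>\es$, $\zeta_k(O')>\es$ thus say that $\bz_k$ lies in a certain neighbourhood of $\bs$. Suppose they hold, and let $t<k$ be the last visit to $O\cup O'$ before time $k$. If $u_t\in O'$, then $\varrho(u_t)>r$ and $N_t>\es k$. The case $u_t\in O$ is symmetric. By Lemma~\ref{Lsticky}, the probability of the neighbourhood is at most
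$$
2k\,r^{-1}C_0^k\,e^{-a\es k}\diam X.
$$
Since $a$ is arbitrary, the local decay rate at $\bs$ is infinite.

\smallskip
{\it Step 2: Reduction of the lower bound.} Let $\bs$ be admissible with $\bI(\bs)<\infty$. Fix $\es\in(0,1)$ and a continuous vector-valued function $\Phi$ of $(u_0,\dots,u_l)$ with $|\Phi|\le1$. It suffices to show that, for large $k$,
\begin{equation}\label{2.4}
\pP_\vartheta\{|\lag\Phi,\bz_k\rag-\lag\Phi,\bs\rag|\le5\es\}\ge e^{-k(\bI(\bs)+4\es)}.
\end{equation}
Apply the law of large numbers to independent samples from the ergodic decomposition of $\bs$. This gives ergodic measures $\bs_1,\dots,\bs_m$ such that
$$
\Bigl|\frac1m\sum_i\lag\Phi,\bs_i\rag-\lag\Phi,\bs\rag\Bigr|\le\es,\qquad\frac1m\sum_i\bI(\bs_i)\le\bI(\bs)+\es,
$$
and whose marginals are carried by classes $D_i$ charged by $\sigma$. By admissibility, we can number them so that $U_{D_1}\subset\dots\subset U_{D_m}$, and we have $\vartheta(U_{D_1})>0$.

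For each $i$, fix a good past $\omega_i$ for $\bs_i$, with endpoint $x_i$ and radius $r_i$ from Lemma~\ref{Lshadow}. Let $K_i\subset U_{D_i}$ be the closed ball of radius $r_i/2$ about $x_i$. Let $K_0\subset U_{D_1}$ be compact with $\vartheta(K_0)>0$.

\smallskip
{\it Step 3: One block.} Let $B_i(n)$ be the event that some $t\in[(1-\es)n,n]$ satisfies
\begin{equation}\label{2.5}
u_t\in K_i,\qquad\Bigl|\sum_{s=0}^{t-l}\Phi(u_s,\dots,u_{s+l})-n\lag\Phi,\bs_i\rag\Bigr|\le2\es n.
\end{equation}
We claim that, for large $n$,
\begin{equation}\label{2.6}
\inf_{v\in K_{i-1}}\pP_v(B_i(n))\ge e^{-n(\bI(\bs_i)+2\es)}.
\end{equation}
Put $n'=\lfloor(1-\es/2)n\rfloor$. By \eqref{2.3} and the inclusion of $x_i$ in the support of the marginal, the following event has $\bs_i^{\omega_i}$-probability at least $3/4$ for large $n$. We have $G_{n'}\le e^{n(\bI(\bs_i)+\es)}$, and some $t\in[(1-\es)n,n']$ satisfies $d(u_t,x_i)<r_i/4$ and the inequality in \eqref{2.5} with $\frac32\es n$ on the right.

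Let $d(v,x_i)<r_i$. By Lemma~\ref{Lshadow}, with $\hat\bs$-probability at least $1/4$ this event occurs and $d(u_k,v_k)\le e^{-k}$ for $k\le n'$. For large $n$, uniformly in $v$, the sequence $(v_k)$ then satisfies \eqref{2.5} at time $t$, with $\frac74\es n$ on the right. Using the bound on $G_{n'}$ to return to $\hat\pP$, we see that the trajectory from $v$ has this property for some $t\in[(1-\es)n,n']$ with $\pP_v$-probability at least $\frac14e^{-n(\bI(\bs_i)+\es)}$.

Finally, $K_{i-1}$ is a compact subset of $U_{D_i}$. So there are $j$ and $c>0$ such that, from any point of $K_{i-1}$, the open ball of radius $r_i$ about $x_i$ is hit within $j$ steps with probability at least $c$. These steps change $t$ and the sum by at most $j$. The strong Markov property gives \eqref{2.6}.

\smallskip
{\it Step 4: Concatenation.} Take $n=\lfloor k/m\rfloor$. The first $t\ge(1-\es)n$ satisfying \eqref{2.5} is a stopping time, so the blocks can be run one after another. By \eqref{2.6}, they all succeed with probability at least $\vartheta(K_0)\exp(-n\sum_i(\bI(\bs_i)+2\es))$. In that case they account for all but $\es k+O(1)$ of the terms in $k\lag\Phi,\bz_k\rag$, and \eqref{2.4} follows.
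\end{proof}

\subsection{The spectrum associated with one class}

Fix a real $V\in L_b(X)$ and put $Tf=\FK_1^Vf=P(e^Vf)$. For invariant sets $F'\subset F$, let $L(F,F')$ be the space of complex Lipschitz functions on $F$ that vanish on $F'$, and let $L(F)=L(F,\varnothing)$. The operator $T$ acts on these spaces and commutes with restriction to invariant subsets. Treating the cases $d(u,v)\le\delta_a$ and $d(u,v)>\delta_a$ separately, we obtain from \eqref{2.1}
\begin{equation}\label{2.7}
\|Tf\|_L\le Ce^{-a}\|f\|_L+C_a\|f\|_\infty,
\end{equation}
where $C$ does not depend on $a$. A bounded sequence in $L(F,F')$ has a uniformly convergent subsequence, and by \eqref{2.7} its image under $T$ is a Cauchy sequence. Thus \emph{$T$ is compact on $L(F,F')$}.

\begin{lemma}\label{Lrad}
The spectral radius of $T$ on $L(F,F')$ is at most $e^q$, where $q=\sup\{Q_D(V):D\subset F\setminus F'\}$ and $\sup\varnothing=-\infty$.
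\end{lemma}

\begin{proof}
Let $Tf=zf$ with $z\ne0$ and $f(u)\ne0$. Suppose that $F'\ne\varnothing$ and put $\varrho=d(\cdot,F')$. Since $|f|\le C\varrho$, we have
$$
|z|^k|f(u)|\le C'\,\E_u\bigl(e^{k\lag V,\zeta_k\rag}\varrho(u_k)\bigr).
$$
The set $\Gamma=\{\sigma\in\PP(F):\sigma(\varrho<\delta_a)\le\es\}$ is closed. On $\{\zeta_k\notin\Gamma\}$ we use Lemma~\ref{Lsticky}. On $\{\zeta_k\in\Gamma\}$ we use (I3) and the upper bound in Varadhan's lemma. This gives
$$
\log|z|\le\max\Bigl\{\|V\|_\infty+\log C_0-a\es,\ \sup_{\sigma\in\Gamma}\bigl(\lag V,\sigma\rag-I(\sigma)\bigr)\Bigr\}.
$$
Every $\sigma\in\Gamma$ satisfies $\sigma(F')\le\es$. By Proposition~\ref{Pclass}(c), the supremum is at most $q'+\es(\|V\|_\infty+|q'|)$ for any real $q'>q$. Let $a\to\infty$, then $\es\to0$ and $q'\to q$. If $F'=\varnothing$, the same argument works with $\varrho=1$ and $\Gamma=\PP(F)$.
\end{proof}

For a class $D$, put $L_D=L(\aA(D),\aA(D)\setminus D)$.

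\begin{lemma}\label{LPF}
The number $\lambda=e^{Q_D(V)}$ is positive and equals the spectral radius of $T$ on $L_D$. Moreover:
\begin{description}
\item[(a)] $\lambda$ is algebraically simple. It has an eigenfunction $h$ that is positive on $D$, and an eigenfunctional $\mu$ that is positive on every non-zero $f\ge0$.
\item[(b)] Every eigenvalue $z$ with $|z|=\lambda$ is semisimple, and $z/\lambda$ is a root of unity. If $u\in\supp P(u,\cdot)$ for some $u\in D$, then $z=\lambda$.
\item[(c)] Every non-negative $g\in L(\aA(D))$ with $Tg=\lambda g$ is a multiple of $h$.
\end{description}
\end{lemma}

\begin{proof}
{\it Step 1: Eigenvectors.} Let $f\in L(\aA(D))$ be non-negative and non-zero. For each $u\in D$, we have $T^kf(u)>0$ for some $k\ge1$. So, for every real $\varphi\in L_D$ with compact support in $D$, there are $C$ and $m$ such that
\begin{equation}\label{2.8}
\varphi\le C(T+\dots+T^m)f.
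\end{equation}
Taking $f=\varphi\ge0$ and iterating, we see that the spectral radius $\lambda$ of $T$ on $L_D$ is positive. The cone of non-negative functions generates the real space $L_D$. The Krein--Rutman theorem \cite[Theorem 19.2]{De} therefore gives a non-zero eigenfunction $h\ge0$ and a non-zero eigenfunctional $\mu\ge0$ for $\lambda$. By \eqref{2.8}, $h>0$ on $D$.

For $f\ge0$ in $L_D$, inequality \eqref{2.7} shows that $\lambda\mu(f\wedge\es)=\mu(T(f\wedge\es))\to0$ as $\es\to0$. Hence $\mu$ is positive on some function $\varphi=(f-\es)^+$, which has compact support in $D$. By \eqref{2.8}, $\mu$ is positive on every non-zero non-negative element of $L_D$.

\smallskip
{\it Step 2: The value of $\lambda$.} Lemma~\ref{Lrad} gives $\lambda\le e^{Q_D(V)}$. Conversely, let $\sigma(D)=1$. In the definition of $I$, use a continuous extension of $V+\log(h+\es)$. This yields
$$
I(\sigma)\ge\lag V,\sigma\rag+\int\log\frac{h+\es}{\lambda h+\es T\one}\,d\sigma.
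$$
The integrand is uniformly bounded and tends to $-\log\lambda$ on $D$ as $\es\to0$. Hence $Q_D(V)\le\log\lambda$. Subtracting a constant from $V$, we assume from now on that $\lambda=1$.

\smallskip
{\it Step 3: The peripheral spectrum.} Let $Tf=zf$ with $|z|=1$. Then $T|f|\ge|f|$, and applying $\mu$ shows that $T|f|=|f|$. If $z=1$ and $f$ is real, it follows that $f^+$ and $f^-$ are fixed by $T$. Each of them is either zero or positive throughout $D$, so $\mu(f)=0$ forces $f=0$. Thus the fixed functions are the multiples of $h$.

For general $z$ and $f\ne0$, we get $|f|=ch$ with $c>0$. Equality in $|Tf|\le T|f|$ gives
$$
\frac{f(v)}{|f(v)|}=z\,\frac{f(u)}{|f(u)|},\qquad u\in D,\quad v\in D\cap\supp P(u,\cdot).
$$
This proves the last assertion of (b). It also shows that the Lipschitz function $f^n|f|^{1-n}$, extended by zero, is an eigenfunction with eigenvalue $z^n$. As $T$ is compact, $z$ is a root of unity.

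If $Tf=zf+f_0$ and $Tf_0=zf_0$, then $T^kf=z^kf+kz^{k-1}f_0$. Since $\mu(|T^kf|)\le\mu(|f|)$, we must have $f_0=0$. This completes the proof of (a) and (b).

\smallskip
{\it Step 4: Proof of {\rm(c)}.} Let $c$ be the largest number with $g\ge ch$, and suppose that $g'=g-ch\ne0$. By \eqref{2.8}, $\varphi\le Cg'$ for some non-zero $\varphi\ge0$ in $L_D$. Apply $\frac1n\sum_{k<n}T^k$ and let $n\to\infty$. By (a) and (b), we get $\mu(\varphi)h/\mu(h)\le Cg'$, which contradicts the choice of $c$.
\end{proof}

\subsection{Chains of classes}

We have just shown that each $Q_D(V)$ is finite. By Proposition~\ref{Pclass}(b), only finitely many of them exceed any given number. A non-empty invariant set $F$ carries a stationary measure, and such a measure has zero entropy. By Proposition~\ref{Pclass}(c), $F$ contains a class with $Q_D(V)\ge-\|V\|_\infty$.

Let $\lambda$ be the maximum of $e^{Q_D(V)}$ over the classes in $F$. Call the classes in $F$ that attain it \emph{critical}, and let $\iota$ be the largest size of a chain of critical classes.

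\begin{proposition}\label{Pindex}
The spectral radius of $T$ on $L(F)$ is $\lambda$. If $z$ is an eigenvalue with $|z|=\lambda$, then $z/\lambda$ is a root of unity, and the Jordan blocks of $z$ have size at most $\iota$. Moreover, as $s\uparrow1$, the functions $w_s=\sum_{k\ge0}(s/\lambda)^kT^k\one$ satisfy $(1-s)^\iota w_s\to g$ in $L(F)$, where $g\ge0$, $g\ne0$ and $Tg=\lambda g$.
\end{proposition}

\begin{proof}
We may assume that $\lambda=1$.

\smallskip
{\it Step 1: Upper bounds.} The \emph{height} of a critical class $D$ is the largest size of a chain of critical classes contained in $\aA(D)$. Let $F_j$ be obtained from $F$ by removing the sets $U_D$ for all critical $D$ of height greater than $j$. It is invariant, and $F_\iota=F$. If $D$ has height $j$, then $D\subset F_j$ and $\aA(D)\setminus D\subset F_{j-1}$. So the union $E_j$ of $F_{j-1}$ and the finitely many critical classes of height $j$ is invariant, and
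$$
F_0\subset E_1\subset F_1\subset\dots\subset E_\iota\subset F_\iota.
$$
Neither $F_0$ nor $F_j\setminus E_j$ contains a critical class. By Lemma~\ref{Lrad}, the spectral radius is less than $1$ on $L(F_0)$ and on $L(F_j,E_j)$.

Let $f\in L(F)$ be a generalised eigenvector for an eigenvalue $z$ with $|z|\ge1$. Then $f$ vanishes on $F_0$, and if it vanishes on $E_j$, it vanishes on $F_j$. Suppose that it vanishes on $F_{j-1}$. Its restriction to $\aA(D)$ then belongs to $L_D$ for each critical $D$ of height $j$. By Lemma~\ref{LPF}, the function $(T-z)f$ vanishes on $E_j$, and so does $f$ unless $z$ is a root of unity. Induction on $j$ shows that $(T-z)^\iota f=0$, and that $f=0$ unless $z$ is a root of unity.

\smallskip
{\it Step 2: The order of the pole.} The function $w_s=(1-sT)^{-1}\one$ is meromorphic in $s$. For an invariant $E\subset F$, let $m(E)\ge0$ be the order of its pole at $s=1$ as an $L(E)$-valued function, with $m(\varnothing)=0$. It increases with $E$, and $m(F)\le\iota$ by Step~1.

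Let $D$ be critical and $m=m(\aA(D))$. Since $\one\ge ch$ with $c>0$, we have $w_s\ge ch/(1-s)$, so $m\ge1$. The limit of $(1-s)^mw_s$ on $\aA(D)$ is non-negative and non-zero. It is fixed by $T$, because $w_s=\one+sTw_s$. By Lemma~\ref{LPF}(c), it vanishes outside $D$. Therefore
$$
m(\aA(D))\ge m(\aA(D)\setminus D)+1.
$$
Applying this along a longest chain gives $m(F)=\iota$. In particular, $1$ is an eigenvalue. The leading coefficient $g$ on $F$ has the stated properties for the same reasons as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}\,{\rm(ii)}]
Let $F$ be the smallest invariant set containing $\supp\vartheta$. The classes in $F$ are exactly those with $\vartheta(U_D)>0$. The number $\lambda=e^Q$ is at least $e^{-\|V\|_\infty}$, so it takes finitely many values as $\vartheta$ varies. The invariant set
$$
F^\lambda=X\setminus\bigcup_{Q_D(V)>Q}U_D
$$
contains $F$ and depends only on $\lambda$. Apply Proposition~\ref{Pindex} and the spectral theory of compact operators on $L(F^\lambda)$. The operator $\lambda^{-k}T^k$ is a polynomial in $k$ with periodic coefficients, up to an error that is exponentially small in norm. Integrating against $\vartheta$ gives an expansion with $p,\gamma,C$ independent of $\vartheta$. Proposition~\ref{Pindex}, applied now to $F$, gives $\lambda^{-k}\lag T^kf,\vartheta\rag=O(k^{\iota-1})$. So the powers above $\iota-1$ are absent.

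The functional $\ell_{\iota-1,k}$ is a limit of positive functionals, hence a finite measure. Suppose that it vanishes for one $k$. Since $T^{k+1}\one\le e^{\|V\|_\infty}T^k\one$, it vanishes for all $k$. Then $(1-s)^\iota\lag w_s,\vartheta\rag\to0$, that is, $\lag g,\vartheta\rag=0$. The set $\{g=0\}\subset F$ is invariant and contains $\supp\vartheta$, so it equals $F$. This contradicts $g\ne0$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S3}

\subsection{Reduction to a flat kernel}

By (D), the set $\KK$ is compact. By (A) and (C), $S$ maps bounded sets to relatively compact ones. So $X=\aA(B_\rho)$ is compact and invariant. By (B), for each $R$ there is $m=m(R)$ such that $u_k\in X$ whenever $u_0\in B_R$ and $k\ge m$. We give $X$ the metric $d(u,v)=\|u-v\|^{1/2}$. Functions in $L_b(H)$ are Lipschitz on $(X,d)$.

\begin{lemma}\label{Lflat}
The kernel of \eqref{0.1} is flat on $(X,d)$.
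\end{lemma}

\begin{proof}
By Kantorovich duality, it suffices to estimate $Pf(u)-Pf(v)$ for real $f$ with $\Lip f\le1$ and $\|f\|_\infty\le\diam X$. Extend $f$ to $H$ with the same bounds, and put $w=\mathsf P_NS(v)+(1-\mathsf P_N)S(u)$. The variable $\mathsf P_N\eta_1$ is independent of $(1-\mathsf P_N)\eta_1$ and has a compactly supported $C^1$ density. Hence
$$
|\E f(S(u)+\eta_1)-\E f(w+\eta_1)|\le C_N\|u-v\|.
$$
By (C), $|\E f(w+\eta_1)-\E f(S(v)+\eta_1)|\le(\gamma_N\|u-v\|)^{1/2}$. Thus
$$
W\bigl(P(u,\cdot),P(v,\cdot)\bigr)\le\bigl(\gamma_N^{1/2}+C_Nd(u,v)\bigr)\,d(u,v).
$$
Choose $N$ large and then $d(u,v)$ small.
\end{proof}

The classes in $X$ and in $H$ are the same. Indeed, if $u\in\aA(u)$, the Feller property shows that the trajectory from $u$ visits any neighbourhood of $u$ with positive probability at arbitrarily late times. So regular points of $H$ lie in $X$. Conversely, let $u$ be regular in $X$, and let $O\ni u$ be open in $H$ with $u\in\aA(v)$ for $v\in O\cap X$. The trajectory from $u$ visits $O$ at some time $k\ge m(\|u\|+1)$ with positive probability. So does the trajectory from any nearby $v\in H$, and at that time it is in $X$. Hence $u\in\aA(v)$.

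Next, $u\in U_D$ if and only if $P(u,U_D)>0$, because $H\setminus U_D$ is invariant and disjoint from $D$. By induction, for every $m$,
\begin{equation}\label{3.1}
u\in U_D\quad\Longleftrightarrow\quad P_m(u,U_D)>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $u\in B_R$ and $k\ge m=m(R)$, we have $\FK_k^Vf(u)=\lag\FK_{k-m}^Vf,\FK_m^{V*}\delta_u\rag$. The measure $\FK_m^{V*}\delta_u$ is carried by $X$, is equivalent to $P_m(u,\cdot)$, and has mass at most $e^{m\|V\|_\infty}$. Apply Theorem~\ref{TA}(ii) to its normalisation, use \eqref{3.1}, and expand the powers of $k-m$. The values $k<m$ are absorbed in the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\supp\vartheta\subset B_R$. Dropping the first $m(R)$ steps changes $\zeta_k$ and $\bz_k$ by $O(1/k)$ in total variation, which does not affect the LDP. By \eqref{3.1}, it does not change the admissible measures either. So Theorem~\ref{TA}(i) applies.

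If the classes with $\vartheta(U_D)>0$ form a chain, the admissible measures form a convex set, and $I_\vartheta$ is convex together with $I$. Otherwise, take measures of finite entropy on two incomparable such classes. Then $I_\vartheta$ is finite at both and infinite at their midpoint.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

{\it Step 1: Necessity.} Let $D$ be transient, $Q_D(V)\ge Q_\aA(V)$ and $u\in D$. We have $Q(V,0)=Q_\aA(V)$ and $\iota(V,0)=1$. At $u$, either $Q(V,u)>Q_\aA(V)$, or equality holds and $\iota(V,u)\ge2$. In both cases Theorem~\ref{T1} gives $\FK_k^V\one(u)/\FK_k^V\one(0)\to\infty$, which rules out \eqref{0.2}.

\smallskip
{\it Step 2: Sufficiency.} Put $\lambda_V=e^{Q_\aA(V)}$. By Proposition~\ref{Pindex}, this is an eigenvalue of $T$ on $L(X)$. By Lemma~\ref{Lrad}, the spectral radius on $L(X,\aA)$ is smaller than $\lambda_V$. Hence generalised eigenvectors for eigenvalues of modulus at least $\lambda_V$ restrict injectively to $L(\aA)$. Condition (A) implies $S(0)=0$, so $0\in\supp P(0,\cdot)$. Lemma~\ref{LPF} now shows that $\lambda_V$ is simple and that the rest of the spectrum lies in a smaller disc. Therefore
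$$
\|\lambda_V^{-k}T^kf-\mu_V(f)h_V\|_L\le Ce^{-\gamma k}\|f\|_L,\qquad f\in L(X),
$$
for some eigenvectors $h_V$ and $\mu_V$. Restricting to $\aA$ identifies $\mu_V$ with a multiple of the functional in Lemma~\ref{LPF}(a). We normalise it to be a probability measure; its support is $\aA$. Then $h_V=\lim\lambda_V^{-k}T^k\one$ is non-negative on $X$ and positive on $\aA$. As $\aA$ is accessible from every point, $h_V>0$ on $X$.

On $B_R$, define $h_V=\lambda_V^{-m}\FK_m^Vh_V$ with $m=m(R)$; the right-hand side involves only values on $X$. This gives a positive continuous eigenfunction on $H$. Exponential convergence on $B_R$ follows from the semigroup property.

\smallskip
{\it Step 3: The threshold.} Let $D$ be transient. If $Q_D(0)=0$, Lemma~\ref{LPF}(c) with $g=\one$ gives $\aA(D)=D$, which is impossible since $\aA\subset\aA(D)$. So $Q_D(0)<0$, and $\delta_*>0$ by Proposition~\ref{Pclass}(b). The stationary measure has zero entropy and is carried by $\aA$. Thus, if $\Osc V<\delta_*$,
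$$
Q_D(V)\le\sup V-\delta_*<\inf V\le Q_\aA(V).
$$
If $\delta>\delta_*$, choose a measure $\sigma$ on a transient class $D$ with $I(\sigma)<\delta$, and put $V_n=\delta\min(1,n\dist(\cdot,\aA))$. Then $Q_\aA(V_n)=0$, whereas
$$
Q_D(V_n)\ge\lag V_n,\sigma\rag-I(\sigma)\to\delta-I(\sigma)>0.
$$
This completes the proof. \qed

\section{Applications}\label{S4}

\subsection{The pressure function}

By Theorem~\ref{T1}, $k^{-1}\log\FK_k^V\one(u)\to Q(V,u)$. The existence of this limit was shown in~\cite{MN}, together with its analyticity near $V=0$ and, under (E), everywhere. We can now describe it globally.

\begin{proposition}\label{Ppressure}
Assume {\rm(A)--(D)}. For $V\in L_b(H)$ and $u\in H$, the function $t\mapsto Q(tV,u)$ is real-analytic on $\R$ outside a locally finite set. It is analytic on $\R$ for every $V$ if and only if no transient class is accessible from $u$. If one is accessible, then $\iota(V,u)\ge2$ for some $V$.
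\end{proposition}

\begin{proof}
The number $e^{Q_D(tV)}$ is continuous in $t$ and is a simple isolated eigenvalue of the entire family $\FK_1^{tV}$ on $L_D$. So it is analytic \cite[Section VII.1]{Ka}. On a bounded interval of $t$, only finitely many classes compete in the maximum defining $Q(tV,u)$. This proves the first assertion and the ``if'' part of the second.

Suppose that a transient class is accessible from $u$, and take $V=\min(1,\dist(\cdot,\aA))$. Then $Q(tV,u)$ vanishes for $|t|<\delta_*$ and tends to $+\infty$ as $t\to+\infty$, so it is not analytic. At its largest zero, the maximum is attained by both $\aA$ and a transient class, so $\iota(tV,u)\ge2$ there.
\end{proof}

\subsection{Detecting transient classes}

The next lemma uses the standard device of matching the low modes of two trajectories~\cite{KS}.

\begin{lemma}\label{Lreg}
Assume {\rm(A)--(D)}. Let $x_k=S(x_{k-1})+g_k$, where $g_k=\sum_{j\le J}b_jr_{jk}e_j$ and, for each $j\le J$, all the $r_{jk}$ lie in a compact subset of $\{p_j>0\}$. Then every limit point of $(x_k)$ is regular.
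\end{lemma}

\begin{proof}
By (B), the sequence lies in some ball $B_{R-1}$. Choose $N\ge J$ with $\gamma_N(R)\le1/2$. For some $r>0$, we have $g_k+y\in\KK$ for all $k$ and all $y\in\mathsf P_NH$ with $\|y\|\le r$. Given $n$ and $v$, put $v_n=v$ and
$$
v_k=S(v_{k-1})+g_k+\mathsf P_N\bigl(S(x_{k-1})-S(v_{k-1})\bigr),\qquad k>n.
$$
There is $r'\in(0,1)$, independent of $n$, such that if $\|v-x_n\|<r'$, then $\|v_k-x_k\|\le2^{n-k}r'$ and all these kicks belong to $\KK$. In that case $\aA(v)$ contains every limit point of $(x_k)$. This applies to every $v$ at distance less than $r'$ from a limit point.
\end{proof}

As a first example, let $b_1=1$, let $p_1>0$ on $(-1,1)$, and let $S(u)=s((u,e_1))e_1$. Here $s$ is an odd Lipschitz function with $s=0$ on $[0,1]$, $0\le s(x)\le0.95x$ for $x\ge0$, and $s(10)=9.5$. The points $\pm10e_1$ are regular by the lemma. Their classes are incomparable, since the sets $\{\pm(u,e_1)\ge-1\}$ are invariant. So the rate function for $\vartheta=\frac12(\delta_{10e_1}+\delta_{-10e_1})$ is not convex.

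\subsection{Kick-forced PDEs}

Theorems \ref{T1}--\ref{T3} apply to the NS, CGL and Burgers equations of \cite[Section~5]{MN} at every viscosity, since (A)--(D) hold for them. We now show that transient classes do occur for PDEs. In such cases, Theorem~\ref{T2} shows that the conclusion of Theorem~1.3 of~\cite{MN} is false.

\subsubsection{Complex Ginzburg--Landau equation}

Consider
\begin{equation}\label{4.1}
\partial_tu-(\nu+i)\Delta u+ia|u|^2u=\sum_{k\ge1}\delta(t-k)\eta_k,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $\nu,a>0$ and $\Omega\subset\R^3$ is a bounded domain with smooth boundary. The phase space is the complex space $H=H^1_0(\Omega)$, viewed as a real one. The kicks are $\eta_k=\sum_jb_j(\xi^1_{jk}+i\xi^2_{jk})e_j$, where the $e_j$ are real Dirichlet eigenfunctions and the $\xi^l_{jk}$ are as in (D). The time-one map $S$ of the unforced equation satisfies (A)--(C) by \cite[Proposition 1.7]{JNPS}.

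\begin{theorem}\label{TCGL}
Fix a domain $\Omega_0$, a number $a>0$ and densities as in {\rm(D)}, those of the first mode being positive on $(-1,1)$. There are a dilation $\Omega$ of $\Omega_0$, a number $\nu>0$ and coefficients $b_j>0$ for which \eqref{4.1} has a transient class.
\end{theorem}

The mechanism is a nonlinear resonance. The first mode is kicked within a square. At small amplitudes it rotates, so it feels only the mean width of the square. At a larger, resonant amplitude it can stay aligned with a diagonal.

\begin{proof}
Put $r_0=4/3$ and $r_*=7/5$, so that $4/\pi<r_0<r_*<\sqrt2$. We shall fix a small $\kappa>0$ and then a small $\es>0$. Choose the dilation so that the first Dirichlet eigenvalue is $\alpha=2\pi-r_*^2\es^2$, and put $\nu=\kappa\es^2/\alpha$. The Sobolev constants and the gap above the simple eigenvalue $\alpha$ are uniform in $\es$.

Let $\phi$ be the multiple of $e_1$ with unit $L^2$ norm, and let $c=a\int\phi^4$. Write
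$$
u=\es c^{-1/2}z\,\phi+w,\qquad z\in\mathbb C,\quad\int w\phi=0.
$$
Choose $b_1$ so that a kick adds $\kappa\es^2\xi$ to $z$, where $\xi=\xi^1+i\xi^2\in[-1,1]^2$. Choose the other $b_j$ so that a kick changes $w$ by at most $\es^5$ in $H$.

\smallskip
{\it Step 1: The higher modes.} The functional
$$
G(u)=\|\nabla u\|_{L^2}^2-\alpha\|u\|_{L^2}^2+\tfrac a2\|u\|_{L^4}^4
$$
dominates a constant multiple of $\|w\|_H^2$. It is conserved by the Hamiltonian part of the equation. Between kicks,
$$
\dot G=-2\nu\bigl(\|\Delta u\|_{L^2}^2-\alpha\|\nabla u\|_{L^2}^2\bigr)+2\nu a\operatorname{Re}\int|u|^2u\,\Delta\bar u\le-2\nu\alpha G,
$$
because $\operatorname{Re}\int|u|^2u\,\Delta\bar u\le-\frac12\|\nabla|u|^2\|_{L^2}^2\le-\frac\alpha2\|u\|_{L^4}^4$.

Suppose that $|z|\le2$ and $G\le K\es^4$ at time $k-1$. Both $G$ and the $L^2$ norm decrease until the next kick. So, if $\es$ is small in terms of $K$, during this time $\|w\|_H\le C_K\es^2$ and $\|u\|_H\le C\es$, with $C$ independent of $K$. The kick in the first mode affects only the quartic term of $G$, and changes it by at most $C'\kappa\es^6$. The rest of the kick changes $G$ by $O(\es^7)$. Hence
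$$
G(u_k)\le e^{-2\kappa\es^2}K\es^4+C'\kappa\es^6+O(\es^7)\le K\es^4,
$$
provided that $K\ge C'$ and $\es$ is small. We fix such a $K$, with also $K\ge r_*^4/(2c)$.

\smallskip
{\it Step 2: The first mode.} Under the same assumptions, projection onto $\phi$ gives $\dot z=-(\nu+i)\alpha z-i\es^2|z|^2z+O(\es^3)$ between kicks. Integrating over a unit interval, we get
\begin{equation}\label{4.2}
z_k=z_{k-1}+\es^2Y(z_{k-1},\xi_k)+O(\es^3),\qquad Y(z,\xi)=i(r_*^2-|z|^2)z+\kappa(\xi-z).
\end{equation}

\smallskip
{\it Step 3: A trapping region.} Write $z=re^{i\theta}$. The radial component of $\xi$ is at most $m(\theta)=|\cos\theta|+|\sin\theta|$, whose mean value is $4/\pi$. Let $\chi$ be a periodic function with $\chi'=(m-4/\pi)/(r_*^2-r_0^2)$. At points where $|r-\kappa\chi(\theta)-r_0|\le\kappa$, the field $Y$ satisfies
$$
\dot r\le\kappa(m(\theta)-r_0)+O(\kappa^2),\qquad\dot\theta=r_*^2-r_0^2+O(\kappa).
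$$
So the derivative of $r-\kappa\chi(\theta)$ along $Y$ is at most $\kappa(4/\pi-r_0)+O(\kappa^2)$ there, for every $\xi\in[-1,1]^2$. Fix $\kappa$ so small that this bound is negative and that the region $Z=\{r\le r_0+\kappa\chi(\theta)\}$ lies in $\{|z|<r_*\}$ and contains $\{|z|\le1\}$. For small $\es$, a step \eqref{4.2} cannot leave $Z$. By Step~1, the closed set $\{z\in Z,\ G\le K\es^4\}$ is invariant. It contains $0$, hence $\aA$.

\smallskip
{\it Step 4: A regular point outside $\aA$.} Put $z_*=r_*e^{i\pi/4}$ and start from $z=z_*$, $w=0$, where $G\le K\es^4$. Apply no kicks to the higher modes, and choose each $\xi_k$ so that $z_k=z_*$. By \eqref{4.2}, $\xi_k=z_*+O(\es/\kappa)$. Since $r_*/\sqrt2<1$, these values lie in a compact subset of $(-1,1)^2$ for small $\es$, and Step~1 keeps $G\le K\es^4$. The trajectory is relatively compact. By Lemma~\ref{Lreg}, its limit points are regular. They have $z=z_*\notin Z$, so they do not belong to $\aA$.
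\end{proof}

\subsubsection{2D Navier--Stokes system}

Let $\mathbb T=(\R/2\pi\Z)\times(\R/\pi\Z)$. We write the equation for the vorticity:
\begin{equation}\label{4.3}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+\sum_{k\ge1}\delta(t-k)\eta_k,\qquad u=(-\partial_y,\partial_x)\Delta^{-1}\omega.
\end{equation}
Let $H$ be the space of $\omega\in L^2(\mathbb T)$ with zero mean and $\omega(-x,-y)=\omega(x,y)$. This symmetry is preserved by the flow. The time-one map $S$ is smooth, is Lipschitz from bounded subsets of $H$ to $H^1$, has compact derivative, and satisfies $\|S(\omega)\|\le e^{-\nu}\|\omega\|$; see \cite[Chapter~2]{KS}. So (A)--(C) hold, and (C) holds for every orthonormal basis.

\begin{theorem}\label{TNS}
For every $\nu>0$, there are an orthonormal basis of $H$ and a noise satisfying {\rm(D)} for which \eqref{4.3} has a transient class.
\end{theorem}

The basis below does not consist of eigenfunctions, and $p_1$ is not even. The proof combines the monotonicity of the Dirichlet quotient, which underlies Marchioro's stability theorem~\cite{Ma}, with the Meshalkin--Sinai instability of Kolmogorov flows~\cite{MS}.

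\begin{proof}
On $H$, the first eigenvalue of $-\Delta$ is $1$. It is simple, with eigenfunction $\cos x$. The next eigenvalue is $4$. Let $\omega^\circ$ be the coefficient of $\cos x$ in $\omega$, and put
$$
J_\beta(\omega)=\|\omega\|^2-\beta\|u\|_{L^2}^2,\qquad C_\beta=\{\omega\in H:J_\beta(\omega)\le0,\ \omega^\circ\ge0\}.
$$
For $1<\beta<4$, the form $J_\beta$ is negative on $\cos x$ and coercive on its orthogonal complement. So $C_\beta$ is a closed convex cone, on which $\omega^\circ\ge c_\beta\|\omega\|$ with $c_\beta>0$.

\smallskip
{\it Step 1: A trapping region.} Fix $\beta\in(1,4)$. For a non-zero unforced solution, the energy and enstrophy identities show that $\Lambda=\|\omega\|^2/\|u\|_{L^2}^2$ satisfies
$$
\dot\Lambda=-2\nu\,\frac{\|(\Delta+\Lambda)u\|_{L^2}^2}{\|u\|_{L^2}^2}\le-2\nu\dist\bigl(\Lambda,\{1\}\cup[4,\infty)\bigr)^2.
$$
The solution stays non-zero, and $\omega^\circ$ cannot vanish while $\Lambda<4$. Hence $S(C_{\beta'})\subset C_\beta$ for some $\beta'\in(\beta,4)$. Also, $e^{\nu\Delta}C_\beta\subset C_\beta$. There is $K$ such that $\omega\in C_{\beta'}$ whenever $\dist(\omega,C_\beta)\le\|\omega\|/K$.

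Let $\dist(\omega,C_\beta)\le r$. If $\|\omega\|\ge Kr$, then $S(\omega)\in C_\beta$. Otherwise $S(\omega)=e^{\nu\Delta}\omega+O(r^2)$. Thus, for small $r$, in both cases
$$
\dist(S(\omega),C_\beta)\le qr,\qquad q=(1+e^{-\nu})/2.
$$
The distance to a convex cone is subadditive. We conclude that, for small $r$,
\begin{equation}\label{4.4}
\sup_{\eta\in\KK}\dist(\eta,C_\beta)\le(1-q)r\quad\Longrightarrow\quad\aA\subset\{\dist(\cdot,C_\beta)\le r\}.
\end{equation}

\smallskip
{\it Step 2: An unstable direction.} Linearise at the solution $A(t)\cos2y$, where $A(t)=A_0e^{-4\nu t}$. For a perturbation $w=\sum_{m\in\Z}w_m\cos(x+2my)$, we obtain
$$
\dot w_m=-\nu(1+4m^2)w_m+\tfrac14A(t)(c_{m-1}w_{m-1}-c_{m+1}w_{m+1}),\qquad c_m=1-\frac4{1+4m^2}.
$$
Here $c_0=-3$, $c_1=1/5$ and $c_2=13/17$. The symmetry $w_{-m}=(-1)^mw_m$ is preserved. The form $J=\sum c_mw_m^2$, a positive multiple of $J_4(w)$, satisfies
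\begin{equation}\label{4.5}
\dot J+8\nu J=-2\nu\sum(1+4m^2)c_m^2w_m^2.
\end{equation}

Let $\mathcal C$ be the closed convex cone of symmetric $w$ with $J\le0$, $w_0\ge0$ and $w_1\le0$. Start from a non-zero element of $\mathcal C$. By \eqref{4.5}, $J<0$ for $t>0$, so $w_0$ stays positive. Since $2c_2w_2^2\le3w_0^2$, we have $c_2|w_2|\le2w_0$. With $v=-w_1$, the equations give
$$
\dot w_0=-\nu w_0+\tfrac1{10}Av,\qquad\dot v=-5\nu v+\tfrac14A(3w_0+c_2w_2)\ge-5\nu v+\tfrac14Aw_0.
$$
Thus $v$ stays non-negative, and $s(w)=w_0+v$ satisfies $\dot s\ge(A/10-5\nu)s$.

Fix $A_0$ so large that $\int_0^1(A/10-5\nu)\,dt\ge\log2$. The compact operator $M=DS(A_0\cos2y)$ then maps $\mathcal C$ into itself, and $s(Mw)\ge2s(w)$ on $\mathcal C$. Apply Schauder's theorem to $w\mapsto Mw/s(Mw)$ on the bounded closed convex set $\mathcal C\cap\{s=1\}$. It gives $\phi\in\mathcal C$ with $M\phi=\kappa\phi$ and $\kappa\ge2$. By \eqref{4.5}, $J_4(\phi)<0$ and $\phi^\circ>0$.

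\smallskip
{\it Step 3: The noise.} For small $\es>0$, put $z=A_0\cos2y-\es\phi$. Then
$$
g:=z-S(z)=A_0(1-e^{-4\nu})\cos2y+\es(\kappa-1)\phi+o(\es).
$$
The function $\cos2y$ lies in the kernel of the quadratic form $J_4$. So $J_4(g)<0$ and $g^\circ>0$ for small $\es$. Hence $g\in C_\beta$ for some $\beta\in(1,4)$. On the other hand, $z\notin C_\beta$, because $z^\circ<0$.

Choose $r<\dist(z,C_\beta)$ so small that \eqref{4.4} applies. Complete $e_1=g/\|g\|$ to an orthonormal basis and put $b_1=2\|g\|$. Let $p_1$ be positive on $[0,1/2]$ and supported in $[-\es',1]$. If $\es'$ and $\sum_{j\ge2}b_j^2$ are small, then \eqref{4.4} gives $z\notin\aA$. But $z=S(z)+\frac12b_1e_1$, so $z$ is regular by Lemma~\ref{Lreg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} N.~Champagnat and D.~Villemonais, Quasi-stationary distributions in reducible state spaces, arXiv:2201.10151.

\bibitem{CLXZ} Y.~Chen, Z.~Liu, S.~Xiang and Z.~Zhang, Local large deviations for randomly forced nonlinear wave equations with localized damping, arXiv:2409.11717.

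\bibitem{CX} Y.~Chen and S.~Xiang, Donsker--Varadhan large deviation principle for locally damped and randomly forced NLS equations, arXiv:2510.24119.

\bibitem{CK} F.~Colonius and W.~Kliemann, \emph{The Dynamics of Control}, Birkh\"auser, 2000.

\bibitem{Da1} L.~Daures, Large deviations for possibly reducible Markov chains on discrete state spaces, arXiv:2507.11166.

\bibitem{Da2} L.~Daures, Large deviations for non-irreducible Markov chains on Euclidean spaces, arXiv:2604.21663.

\bibitem{De} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DLZ} J.-F.~Delmas, K.~Lefki and P.-A.~Zitt, Atoms and associated spectral properties for positive operators on $L^p$, arXiv:2310.15616.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DS} J.-D.~Deuschel and D.~W.~Stroock, \emph{Large Deviations}, Academic Press, 1989.

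\bibitem{Di} I.~H.~Dinwoodie, Identifying a large deviation rate function, \emph{Ann. Probab.} 21 (1993), 216--231.

\bibitem{DV1} M.~D.~Donsker and S.~R.~S.~Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

\bibitem{DV4} M.~D.~Donsker and S.~R.~S.~Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, IV, \emph{Comm. Pure Appl. Math.} 36 (1983), 183--212.

\bibitem{JNPS} V.~Jak\v si\'c, V.~Nersesyan, C.-A.~Pillet and A.~Shirikyan, Large deviations from a stationary measure for a class of dissipative PDEs with random kicks, \emph{Comm. Pure Appl. Math.} 68 (2015), 2108--2143.

\bibitem{JW} Y.~Jiang and L.~Wu, Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures, \emph{Acta Math. Sin. (Engl. Ser.)} 21 (2005), 1377--1390.

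\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{KS} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{Ma} C.~Marchioro, An example of absence of turbulence for any Reynolds number, \emph{Comm. Math. Phys.} 105 (1986), 99--106.

\bibitem{MN} D.~Martirosyan and V.~Nersesyan, Multiplicative ergodic theorem for a non-irreducible random dynamical system, arXiv:1801.09440.

\bibitem{MS} L.~D.~Meshalkin and Ya.~G.~Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, \emph{J. Appl. Math. Mech.} 25 (1961), 1700--1705.

\bibitem{Ro} U.~G.~Rothblum, Algebraic eigenspaces of nonnegative matrices, \emph{Linear Algebra Appl.} 12 (1975), 281--292.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

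\end{thebibliography}
\end{document}
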